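# A maximum principle proof of the global $C^{2,\alpha}$ estimate for the complex Monge–Ampère equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wang and Zheng proved that, on a compact Kähler manifold, the solution of the complex Monge–Ampère equation with positive $C^\alpha$ density is $C^{2,\alpha}$. We give a short proof. The Laplacian bound follows from one application of the maximum principle. We replace the Laplacian in the Aubin–Yau test function by a spherical mean difference quotient, and maximize over both the center and the radius of the sphere.

## 1. Introduction

Let $(M,\omega)$ be a connected compact Kähler manifold of complex dimension $n\ge2$. Write $\omega_\varphi=\omega+\sqrt{-1}\partial\bar\partial\varphi$ and consider
$$\omega_\varphi^n=e^F\omega^n. \tag{1}$$

**Theorem 1** (Li–Wang–Zheng [LWZ, Theorem 1.1]). *Let $0<\alpha<1$, and let $F$ be a real function with $\|F\|_{C^\alpha(M)}\le K$ and $\int_Me^F\omega^n=\int_M\omega^n$. Let $\varphi$ be a bounded $\omega$-plurisubharmonic solution of (1) in the pluripotential sense, normalized by $\int_M\varphi\,\omega^n=0$ or by $\sup_M\varphi=0$. Then $\varphi\in C^{2,\alpha}(M)$, $\omega_\varphi>0$, and*
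$$\|\varphi\|_{C^{2,\alpha}(M)}\le C(M,\omega,\alpha,K).$$

By classical results, recalled in Section 5, this reduces to the following a priori estimate.

**Theorem 2.** *Let $\varphi$ be a smooth solution of (1) with $\omega_\varphi>0$ and $\|\varphi\|_{L^\infty}+\|F\|_{C^\alpha}\le K$. Then $\omega_\varphi\le C(M,\omega,\alpha,K)\,\omega$.*

### Previous results

The Laplacian estimate of Aubin [A] and Yau [Y] uses two derivatives of $F$. Chen and He [CH] obtained it for $F\in W^{1,p}$ with $p>2n$. For $F\in C^\alpha$, Chen and Cheng [CC] proved a gradient estimate and conjectured Theorem 1. We know of three proofs of the conjecture, and all use an auxiliary parabolic flow.

- The original proof [LWZ] combines the flow with the Chen–Cheng gradient estimate, uniform Green function and Sobolev estimates, and elliptic and parabolic Moser iterations. It then improves the Hölder exponent of the gradient step by step until the local theorem of Li–Li–Zhang [LLZ] applies.
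- Xu [X] extended the theorem to complex Hessian equations, also using integral estimates.
- Jin, Liu and Zhang [JLZ] extended it to Hessian equations on Hermitian manifolds. Their proof is the simplest we know, and it avoids the integral estimates. It uses a uniform Hölder estimate for the potentials, a second order estimate along the flow, parabolic Evans–Krylov theory to continue the flow, and a comparison of the flow at dyadic times.

### What is new

Our contribution is a direct and elementary proof of Theorem 2, given in full in Sections 2–4. It uses only calculus, linear algebra and mean value formulas on Euclidean balls. It needs no flow or other auxiliary equation, no gradient or Hölder estimate for $\varphi$, no iteration and no curvature computation. The equation is never differentiated. As a by-product, the Laplacian bound also holds for some moduli of continuity weaker than Hölder (Section 6).

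Here is the idea. Let $u$ be a local potential of $\omega_\varphi$, and let $Q(x,r)$ be the mean of $u-u(x)$ over the sphere of radius $r$ about $x$. Up to a term that localizes to a chart, we maximize
$$\log\frac{Q}{r^2}+Q^{\alpha/8}-A\varphi$$
over $x$ and $r$. Suppose that $Q$ is small at the maximum, while $Q/r^2$ is large. Maximality in $x$, together with the equation, forces the complex Hessian of $u$ to be almost constant on the sphere, in an averaged sense. Hence $Q$ grows almost exactly like $r^2$. Maximality in $r$ forces slower growth, because of the term $Q^{\alpha/8}$. This is a contradiction.

Several ingredients have antecedents. Mean value differences as a substitute for the Laplacian go back to Bedford–Taylor [BT]. They were recently combined with the maximum principle to prove interior estimates by Hu–Sheng [HS] and by Deng–Hu–Huang–Liu–Sheng–Zhang [D+]. The latter paper treats Hölder densities, assuming $u\in C^{1,\gamma}$ with $\gamma>1-2/n$. Treating the radius as the modulus of a complex variable comes from Kiselman [Ki] and Demailly [De]. Maximizing over the scale against a slightly perturbed power is in the spirit of Ishii–Lions [IL]. Strict concavity of the operator, which underlies Lemma 3, is also used in [X, JLZ].

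## 2. Preliminaries

Let $S$ be the unit sphere of $\mathbb C^n$, and let $\langle\,\cdot\,\rangle$ denote the average over $y\in S$. Let $B_R$ be the open ball of radius $R$ about $0$. We write $H(\xi)$ for the value of a Hermitian form $H$ on $(\xi,\xi)$. Traces and determinants are Euclidean, so $\langle H(y)\rangle=\frac1n\operatorname{tr}H$.

### Spherical means

For a smooth strictly plurisubharmonic function $u$, put
$$L_x(\xi)=\sum u_{i\bar j}(x)\xi_i\bar\xi_j,\qquad \Delta u(x)=\operatorname{tr}L_x,\qquad Q(x,r)=\langle u(x+ry)\rangle-u(x).$$
Green's formula on a ball gives, with $c_n>0$,
$$Q(x,r)=c_n\int_{|w-x|<r}\big(|w-x|^{2-2n}-r^{2-2n}\big)\,\Delta u(w)\,dw>0. \tag{2}$$
Taylor's formula gives, locally uniformly in $x$,
$$Q(x,r)/r^2=\tfrac1n\Delta u(x)+O(r^2). \tag{3}$$
The error term depends on $u$, and we use (3) only qualitatively.

A dot denotes differentiation with respect to $s=\log r^2$. We have
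$$\ddot Q=r^2\langle L_{x+ry}(y)\rangle,\qquad \ddot Q+(n-1)\dot Q=r^2\langle\operatorname{tr}L_{x+ry}\rangle. \tag{4}$$
For the first identity, apply $\partial_\zeta\partial_{\bar\zeta}$ to
$$Q(x,|\zeta|)=\langle u(x+\zeta y)\rangle-u(x),\qquad\zeta\in\mathbb C. \tag{5}$$
For the second, note that $\Delta$ commutes with averaging over rotations about $x$, and that $\Delta\big[f(\log|w|^2)\big]=|w|^{-2}\big(f''+(n-1)f'\big)$. The first identity shows that $Q$ is convex in $s$.

### A lemma on Hermitian forms

If $L$ is constant on the sphere, then (4) gives $\ddot Q=\dot Q$. The next lemma will give an approximate version of this equality. No bound on the linear form $a$ is assumed, which is why we will not need a gradient estimate.

**Lemma 3.** *Let $H$ and $H_y$ $(y\in S)$ be positive definite Hermitian forms on $\mathbb C^n$, with $H_y$ continuous in $y$. Let $a:\mathbb C^n\to\mathbb C$ be complex linear and let $\delta>0$. Suppose that*
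$$\det H_y\ge e^{-\delta}\det H\quad(y\in S),\qquad \big\langle H_y\big(\xi+a(\xi)y\big)\big\rangle\le(1+\delta)H(\xi)\quad(\xi\in\mathbb C^n).$$
*Then*
$$n\langle H_y(y)\rangle\ge\big(1-C_n\sqrt\delta\,\big)\langle\operatorname{tr}H_y\rangle.$$

*Proof.* Constants in this proof depend only on $n$. We may assume that $\delta$ is small, since otherwise a large $C_n$ makes the right side negative.

Put $T_y\xi=\xi+a(\xi)y$ and $P_y(\xi)=H_y(T_y\xi)$. Then
$$\det T_y=1+a(y),\qquad T_yy=(1+a(y))y,\qquad\|T_y-I\|=|a|.$$
Let $\lambda_1(y),\dots,\lambda_n(y)\ge0$ be the eigenvalues of $P_y$ relative to $H$. The hypotheses give
$$\Big\langle\sum\lambda_i\Big\rangle\le n(1+\delta),\qquad\prod\lambda_i\ge e^{-\delta}|1+a(y)|^2. \tag{6}$$

*The eigenvalues are close to $1$ on average.* The function $\log|1+a|$ is subharmonic on $\mathbb C^n$ and vanishes at $0$, so its mean over $S$ is nonnegative. Hence (6) gives
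$$\Big\langle\sum(\lambda_i-1-\log\lambda_i)\Big\rangle\le(n+1)\delta.$$
Since $\log\lambda\le2(\sqrt\lambda-1)$, we have $\lambda-1-\log\lambda\ge(\sqrt\lambda-1)^2$. Put $E(y)=\max_i|\sqrt{\lambda_i(y)}-1|$. Then
$$\langle E\rangle\le\langle E^2\rangle^{1/2}\le\sqrt{(n+1)\delta}. \tag{7}$$

*The form $a$ is small.* The cap $\{y\in S:\operatorname{Re}a(y)\ge|a|/2\}$ has measure at least $c(n)>0$. By (7), it contains a point $y$ with $E(y)\le C\sqrt\delta$. At this point (6) gives
$$1+|a|/2\le|1+a(y)|\le e^{\delta/2}(1+C\sqrt\delta)^n.$$
Thus $|a|\le C\sqrt\delta$, and in particular $|a|<1$.

*Conclusion.* We have $\lambda_i\ge2\sqrt{\lambda_i}-1\ge1-2E$ and $H(y)\le\operatorname{tr}H$. Therefore
$$(1+|a|)^2H_y(y)\ge P_y(y)\ge H(y)-2E(y)\operatorname{tr}H.$$
Also $\operatorname{tr}P_y\ge(1-|a|)^2\operatorname{tr}H_y$, because the singular values of $T_y$ are at least $1-|a|$. Averaging these two inequalities gives
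$$n(1+|a|)^2\langle H_y(y)\rangle\ge\big(1-2n\langle E\rangle\big)\operatorname{tr}H,\qquad(1+\delta)\operatorname{tr}H\ge(1-|a|)^2\langle\operatorname{tr}H_y\rangle.$$
The lemma follows, since $|a|+\langle E\rangle\le C\sqrt\delta$. ∎

## 3. The estimate at an interior maximum

From now on, $\beta=\alpha/8$.

**Proposition 4.** *Let $u$ and $h$ be smooth real functions on $B_3$, with $u$ strictly plurisubharmonic. Suppose that on $B_3$*
$$|u|\le N,\qquad[\log\det(u_{i\bar j})]_{C^\alpha}\le N,\qquad(h_{i\bar j})\le N(u_{i\bar j}).$$
*If the function*
$$G(x,r)=\log\frac{Q(x,r)}{r^2}+Q(x,r)^\beta-h(x)$$
*has a local maximum at $(x_0,r_0)\in B_2\times(0,1)$, then $Q(x_0,r_0)\le C(n,\alpha,N)\,r_0^2$.*

*Proof.* The positive constants $c,C$ depend only on $n,\alpha,N$. Put $q=Q(x_0,r_0)$, so that $0<q\le2N$. We may assume $r_0^2\le q$, and it suffices to prove $r_0\ge c$.

Write $G=\Phi(Q)-s-h$, where $\Phi(t)=\log t+t^\beta$, and set
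$$\kappa=\frac1{q\,\Phi'(q)}=\frac1{1+\beta q^\beta}\in[c,1).$$

**Step 1: vary the radius.** At $(x_0,r_0)$ we have
$$\Phi'(q)\dot Q=1,\qquad\Phi'(q)\ddot Q+\Phi''(q)\dot Q^2\le0.$$
Since $t\Phi'(t)$ is increasing, $-\Phi''(q)\le\Phi'(q)/q$. Hence
$$\dot Q=\kappa q,\qquad\ddot Q\le\dot Q^2/q=\kappa\,\dot Q. \tag{8}$$

**Step 2: vary the center.** We move the radius with the center so as to cancel the gradient of $h$. Put
$$\ell(\xi)=\sum_i\frac{\partial h}{\partial z_i}(x_0)\,\xi_i,\qquad\zeta(x)=r_0e^{-\ell(x-x_0)},\qquad V(x)=Q(x,|\zeta(x)|).$$
The function
$$G(x,|\zeta(x)|)=\Phi(V(x))-\big[h(x)-2\operatorname{Re}\ell(x-x_0)\big]-\log r_0^2$$
has a local maximum at $x_0$. The bracket has zero differential at $x_0$, so $dV(x_0)=0$. The second order condition at $x_0$ therefore gives $\Phi'(q)(V_{i\bar j})\le(h_{i\bar j})\le N(u_{i\bar j})$. Since $1/\Phi'(q)\le q$, we obtain
$$(V_{i\bar j})\le Nq\,(u_{i\bar j})\quad\text{at }x_0. \tag{9}$$

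By (5), $V(x)=\langle u(x+\zeta(x)y)\rangle-u(x)$. For each $y$, the map $x\mapsto x+\zeta(x)y$ is holomorphic. Its differential at $x_0$ is $\xi\mapsto\xi+a(\xi)y$, where $a=-r_0\ell$. So (9) says that
$$\big\langle L_{x_0+r_0y}\big(\xi+a(\xi)y\big)\big\rangle\le(1+Nq)\,L_{x_0}(\xi)\qquad(\xi\in\mathbb C^n).$$
The Hölder hypothesis gives
$$\det L_{x_0+r_0y}\ge e^{-Nr_0^\alpha}\det L_{x_0}.$$
Since $r_0^2\le q\le2N$, both $Nq$ and $Nr_0^\alpha$ are at most $Cq^{\alpha/2}$. Apply Lemma 3 with $H=L_{x_0}$, $H_y=L_{x_0+r_0y}$ and $\delta=Cq^{\alpha/2}$. By (4), the result is
$$n\ddot Q\ge\big(1-Cq^{\alpha/4}\big)\big(\ddot Q+(n-1)\dot Q\big). \tag{10}$$

**Step 3: compare.** Using (8), then (10), then (8) again, we get
$$(n-1)(1-\kappa)\dot Q\le(n-1)(\dot Q-\ddot Q)\le Cq^{\alpha/4}\big(\ddot Q+(n-1)\dot Q\big)\le nCq^{\alpha/4}\dot Q.$$
Here $n\ge2$, $\dot Q>0$ and $1-\kappa=\kappa\beta q^{\alpha/8}$. Therefore
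$$q^{\alpha/8}\le Cq^{\alpha/4}. \tag{11}$$
It follows that $q\ge c$, and so $\dot Q(x_0,r_0)=\kappa q\ge c$. Finally, convexity of $Q$ in $s$ gives
$$2N\ge Q(x_0,1)-Q(x_0,r_0)\ge\dot Q(x_0,r_0)\log\frac1{r_0^2}\ge c\log\frac1{r_0^2}.$$
Thus $r_0\ge c$. ∎

## 4. Proof of Theorem 2

Fix finitely many holomorphic charts $z_k:U_k\to B_4$, each onto $B_4$, such that the sets $\{|z_k|<1\}$ cover $M$ and $\omega=\sqrt{-1}\partial\bar\partial\rho_k$ on $U_k$. Put $D_k=\{|z_k|\le2\}$.

Regard $u_k=\rho_k+\varphi$ as a function on $B_4$. It is strictly plurisubharmonic, and (1) reads
$$\log\det\big((u_k)_{i\bar j}\big)=F+\log\det\big((\rho_k)_{i\bar j}\big).$$
So on $\overline B_3$ both $|u_k|$ and the $C^\alpha$ norm of the left side are bounded by a constant $N_0=N_0(M,\omega,\alpha,K)$.

For $p\in D_k$ and $0<r\le1$, let $Q_k(p,r)$ be the quantity $Q$ for the function $u_k$ at the point $z_k(p)$. Then $0<Q_k\le2N_0$.

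**Change of chart.** We claim that there are constants $\Lambda\ge2$, $r_*\in(0,1/\Lambda]$ and $C_0\geq1$, depending only on the atlas, such that
$$Q_k(p,r)\le C_0\,Q_l(p,\Lambda r)\qquad(p\in D_k\cap D_l,\ \ 0<r\le r_*). \tag{12}$$

Let $\tau=z_l\circ z_k^{-1}$ and $x=z_k(p)$. Since the sets $D_k\cap D_l$ are compact, we can choose $\Lambda$ and $r_*$ so that $\tau$ is defined on $\{|w-x|\le r_*\}$ and satisfies $\|D\tau\|,\|(D\tau)^{-1}\|\le\Lambda/2$ there. For $|w-x|<r$ we then have
$$|\tau(w)-\tau(x)|\le\Lambda|w-x|/2<\Lambda r/2,$$
and hence
$$|\tau(w)-\tau(x)|^{2-2n}-(\Lambda r)^{2-2n}\ge\tfrac12|\tau(w)-\tau(x)|^{2-2n}\ge c\,|w-x|^{2-2n}.$$
Both $u_k$ and $u_l$ are potentials of the positive form $\omega_\varphi$, so $\Delta u_k(w)\le\Lambda^2(\Delta u_l)(\tau(w))$. The real Jacobian of $\tau$ is at least $\Lambda^{-2n}$. Changing variables by $\tau$ in (2) now gives (12).

**The test function.** First choose $b>0$, and then $A>0$, so that
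$$3b>\log(C_0\Lambda^2)+(2N_0)^\beta,\qquad b\sqrt{-1}\partial\bar\partial|z_k|^2\le A\omega\ \text{ on }\{|z_k|\le3\}\text{ for all }k.$$
Put $h_k=A\varphi+b|z_k|^2$. On $\{|z_k|\le3\}$ we have $|h_k|\le C$ and
$$\sqrt{-1}\partial\bar\partial h_k\le A\,\omega_\varphi=A\sqrt{-1}\partial\bar\partial u_k.$$
So $u_k$ and $h_k$ satisfy the hypotheses of Proposition 4 with $N=\max(N_0,A)$. Define
$$G_k(p,r)=\log\frac{Q_k(p,r)}{r^2}+Q_k(p,r)^\beta-h_k(p).$$
By (3), $G_k$ extends continuously to the compact set $D_k\times[0,1]$, with
$$G_k(\cdot,0)=\log\big(\tfrac1n\Delta u_k\big)-h_k.$$

**The maximum.** Choose $(k,p,r)$ maximizing $G_k(p,r)$ over all charts, all $p\in D_k$ and all $r\in[0,1]$. Then $r>0$, because for small $t>0$, (3) gives
$$G_k(p,t)-G_k(p,0)=\big(\tfrac1n\Delta u_k(p)\big)^\beta t^{2\beta}+O(t^2)>0.$$

We show that $Q_k(p,r)\le Cr^2$. If $r\ge r_*$, this follows from $Q_k\le2N_0$. Suppose that $0<r<r_*$. If $|z_k(p)|=2$, choose $l$ with $|z_l(p)|<1$. The term $A\varphi(p)$ is the same in both charts, so (12) gives
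$$G_k(p,r)-G_l(p,\Lambda r)\le\log(C_0\Lambda^2)+(2N_0)^\beta-3b<0.$$
This contradicts maximality. Hence $|z_k(p)|<2$, and Proposition 4 gives $Q_k(p,r)\le Cr^2$.

The maximum value is therefore at most $C$. In particular $G_l(\cdot,0)\le C$ for every $l$, so $\Delta u_l\le C$ on $D_l$. Since $\omega_\varphi>0$ and the sets $D_l$ cover $M$, we conclude that $\omega_\varphi\le C\omega$. ∎

## 5. Proof of Theorem 1

We use three standard results, all of which predate the conjecture in [CC].

**(a) Existence and uniform bound** ([Y]; see also [Ko] for the bound). If $F$ is smooth and $\int_Me^F\omega^n=\int_M\omega^n$, then (1) has a smooth solution with $\omega_\varphi>0$ and $\int_M\varphi\,\omega^n=0$. It satisfies $\|\varphi\|_{L^\infty}\le C(M,\omega,\|F\|_{L^\infty})$.

**(b) The uniformly elliptic estimate** (Y. Wang [W]; see also [DZZ, Chu]). Let $0<\alpha<1$, and let $u$ be smooth and plurisubharmonic on $B_2$ with $\det(u_{i\bar j})=e^f$. If $|u|$, $\Delta u$ and $\|f\|_{C^\alpha}$ are at most $N$ on $B_2$, then $\|u\|_{C^{2,\alpha}(B_1)}\le C(n,\alpha,N)$.

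**(c) Uniqueness** ([B]; see also [EGZ, Theorem A]). Two bounded $\omega$-plurisubharmonic solutions of (1) differ by a constant.

Let $F$ and $\varphi$ be as in Theorem 1. Mollify $F$ using a partition of unity, and add constants to restore the total mass. This gives smooth functions $F_m\to F$ uniformly, with $\|F_m\|_{C^\alpha}\le C$ and $\int_Me^{F_m}\omega^n=\int_M\omega^n$.

Let $\varphi_m$ be the solutions given by (a). They are uniformly bounded, so Theorem 2 gives $\omega_{\varphi_m}\le C\omega$. The product of the eigenvalues of $\omega_{\varphi_m}$ relative to $\omega$ is $e^{F_m}\ge c$, so also $\omega_{\varphi_m}\ge c\,\omega$. Applying (b) to $\rho_k+\varphi_m$ in each chart gives $\|\varphi_m\|_{C^{2,\alpha}(M)}\le C$.

By the Arzelà–Ascoli theorem, a subsequence converges in $C^2$ to a function $\psi$. The bounds on the Hölder quotients pass to the limit, so $\|\psi\|_{C^{2,\alpha}(M)}\le C$. Moreover $\omega_\psi\ge c\,\omega$, $\int_M\psi\,\omega^n=0$, and $\psi$ solves (1).

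By (c), $\varphi=\psi$ or $\varphi=\psi-\sup_M\psi$, according to the normalization. All constants depend only on $M,\omega,\alpha,K$. This proves Theorem 1. ∎

## 6. A by-product: weaker moduli of continuity

This section is not needed for Theorem 1.

**Proposition 5.** *Let $\sigma:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, with $\int_0^1\sqrt{\sigma(t)}\,dt/t<\infty$. Let $\varphi$ be a smooth solution of (1) with $\omega_\varphi>0$ and $\|\varphi\|_{L^\infty}+\|F\|_{L^\infty}\le K$. If $F$ has modulus of continuity $\sigma$, then $\omega_\varphi\le C(M,\omega,\sigma,K)\,\omega$.*

*Proof.* In each chart, $\log\det((u_k)_{i\bar j})$ has modulus of continuity $\sigma(C_1r)+C_1r$ on $\overline B_3$, where $C_1$ depends only on $\omega$ and the atlas. Put
$$\mu(t)=\big(\sigma(C_1\sqrt t)+\sqrt t\,\big)^{1/2},$$
so that $\int_0^1\mu\,dt/t<\infty$. For $m\geq1$ choose $\varepsilon_m\in(0,2^{-m})$ with $\int_0^1\min(\mu,\varepsilon_m)\,dt/t\le2^{-m}$, and set
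$$\gamma(t)=\int_t^{et}\sum_m\min\big(\mu(v),\varepsilon_m\big)\frac{dv}v,\qquad\Gamma(t)=\int_0^t\gamma(v)\frac{dv}v.$$
Then $\gamma$ is $C^1$ and nondecreasing on $(0,\infty)$, $\Gamma$ is finite, and $\gamma(t)/\mu(t)\to\infty$ as $t\to0$.

Repeat Sections 3 and 4 with $\Gamma(t)$ in place of $t^\beta$. Step 1 holds with $\kappa=1/(1+\gamma(q))$. Step 2 holds with $\delta=C\mu(q)^2$. Inequality (11) becomes $\gamma(q)\le C\mu(q)$, which again forces $q\ge c$. In Section 4 the maximum is not attained at $r=0$, because $\Gamma(t)\ge t^{1/4}$ for small $t$. The rest is unchanged. ∎

## References

[A] T. Aubin, *Équations du type Monge–Ampère sur les variétés kählériennes compactes*, Bull. Sci. Math. 102 (1978), 63–95.

[BT] E. Bedford and B. A. Taylor, *The Dirichlet problem for a complex Monge–Ampère equation*, Invent. Math. 37 (1976), 1–44.

[B] Z. Błocki, *Uniqueness and stability for the complex Monge–Ampère equation on compact Kähler manifolds*, Indiana Univ. Math. J. 52 (2003), 1697–1701.

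[CC] X. X. Chen and J. Cheng, *Gradient estimate for complex Monge–Ampère equation with continuous right hand side*, arXiv:2201.13330.

[CH] X. X. Chen and W. He, *The complex Monge–Ampère equation on compact Kähler manifolds*, Math. Ann. 354 (2012), 1583–1600.

[Chu] J. Chu, *$C^{2,\alpha}$ regularities and estimates for nonlinear elliptic and parabolic equations in geometry*, Calc. Var. Partial Differential Equations 55 (2016), Paper No. 8.

[De] J.-P. Demailly, *Regularization of closed positive currents of type (1,1) by the flow of a Chern connection*, in Contributions to Complex Analysis and Analytic Geometry, Aspects Math. E26, Vieweg, 1994, 105–126.

[D+] J. Deng, J. Hu, L. Huang, J. Liu, L. Sheng and X. Zhang, *An optimal interior $C^{2,\beta}$ estimate for the complex Monge–Ampère equation*, arXiv:2611.41865.

[DZZ] S. Dinew, X. Zhang and X. W. Zhang, *The $C^{2,\alpha}$ estimate of complex Monge–Ampère equation*, Indiana Univ. Math. J. 60 (2011), 1713–1722.

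[EGZ] P. Eyssidieux, V. Guedj and A. Zeriahi, *Singular Kähler–Einstein metrics*, J. Amer. Math. Soc. 22 (2009), 607–639.

[HS] J. Hu and L. Sheng, *Interior $C^2$ estimates and a Liouville theorem for the complex Monge–Ampère equation under a quadratic lower bound*, arXiv:2610.28375.

[IL] H. Ishii and P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990), 26–78.

[JLZ] X. Jin, J. Liu and X. Zhang, *Global $C^{2,\alpha}$ estimates for complex $k$-Hessian equations on compact Hermitian manifolds*, arXiv:2612.15060.

[Ki] C. O. Kiselman, *The partial Legendre transformation for plurisubharmonic functions*, Invent. Math. 49 (1978), 137–148.

[Ko] S. Kołodziej, *The complex Monge–Ampère equation*, Acta Math. 180 (1998), 69–117.

[LLZ] C. Li, J. Li and X. Zhang, *A $C^{2,\alpha}$ estimate of the complex Monge–Ampère equation*, J. Funct. Anal. 275 (2018), 149–169.

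[LWZ] H. Li, B. Wang and K. Zheng, *Global $C^{2,\alpha}$ estimate for complex Monge–Ampère equations on compact Kähler manifolds*, arXiv:2610.14870.

[W] Y. Wang, *On the $C^{2,\alpha}$-regularity of the complex Monge–Ampère equation*, Math. Res. Lett. 19 (2012), 939–946.

[X] Y. Xu, *Global $C^{2,\alpha}$ estimates for complex $k$-Hessian equations on Kähler manifolds*, arXiv:2611.30954.

[Y] S.-T. Yau, *On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation. I*, Comm. Pure Appl. Math. 31 (1978), 339–411.
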